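\documentclass[twoside,centertags]{amsart}

\usepackage[cmtip,all]{xy}
\usepackage{amssymb}
\usepackage{mathrsfs}

\newtheorem{thm}[equation]{Theorem}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{lem}[equation]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[equation]{Remark}
\newtheorem{exm}[equation]{Example}

\newcommand{\C}[1]{\mathscr{#1}}
\newcommand{\id}[1]{\mathrm{id}_{#1}}
\newcommand{\unit}{\mathbf{1}}
\newcommand{\lift}{\pitchfork}
\renewcommand{\labelenumi}{\textup{(\alph{enumi})}}

\begin{document}

\title{On making the tensor unit cofibrant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Muro's theorem that the unit of a monoidal model category satisfying the very strong unit axiom can be made cofibrant without changing the weak equivalences. Both factorizations are written down directly, so neither the small object argument nor cofibrant generation is needed.
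\end{abstract}

\maketitle

By a \emph{monoidal model category} we mean, following Hovey \cite[Definition 4.2.6]{hmc}, a complete and cocomplete model category $\C M$ endowed with a closed monoidal structure $(\otimes,\unit)$, not necessarily symmetric, and subject to two conditions:
\begin{itemize}
\item \emph{Push-out product axiom}: For cofibrations $f\colon X\to Y$ and $g\colon U\to V$, the induced map $f\odot g\colon X\otimes V\cup_{X\otimes U}Y\otimes U\to Y\otimes V$ is a cofibration, which is trivial as soon as one of $f$, $g$ is.
\item \emph{Unit axiom}: For some weak equivalence $q\colon\tilde\unit\to\unit$ with $\tilde\unit$ cofibrant, the maps $q\otimes X$ and $X\otimes q$ are weak equivalences whenever $X$ is cofibrant.
\end{itemize}
Closed means that the functors $A\otimes-$ and $-\otimes A$ have right adjoints. The \emph{very strong unit axiom} is obtained from the unit axiom by dropping the cofibrancy of $X$. When $\C M$ is symmetric, the \emph{monoid axiom} \cite[Definition 3.3]{ammmc} asks that transfinite compositions of push-outs of maps $g\otimes X$, with $g$ a trivial cofibration and $X$ any object, be weak equivalences.

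Muro \cite[Theorems 1 and 3]{muro} proved that, under the very strong unit axiom, $\varnothing\to\unit$ can be added to the cofibrations of $\C M$, provided that $\C M$ is cofibrantly generated and certain objects are small. He enlarges each of the two generating sets by one map and verifies the six conditions of the recognition theorem \cite[Theorem 2.1.19]{hmc}, which rests on the small object argument. He then computes the push-out products of the generators, and obtains left properness by rearranging cell complexes. Arakawa \cite[Proposition D.1]{arakawa} has recently given an enriched version in the combinatorial case, again by means of generating sets.

In this paper we dispense with generators and factor a map $f\colon X\to Y$ by hand. For one factorization, we add to $X$ a copy of $\unit$ for each map $\unit\to Y$ and then factor in $\C M$. The other one reduces to the case where $f$ is a fibration, and then it comes from
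\[X\longrightarrow X^{\tilde\unit}\times_{Y^{\tilde\unit}}Y\longrightarrow Y,\]
where $(-)^A$ is the right adjoint of $A\otimes-$. The point is to prove the new push-out product axiom \emph{first} and to deduce the model structure from it. This takes only formal properties of liftings, and it works for every $\C M$ satisfying the very strong unit axiom. We have not found this generality in the literature.

Fix $q$ as in the very strong unit axiom. As in \cite{muro}, factor $(q,\id{\unit})$ into a cofibration and a weak equivalence,
\[\tilde\unit\amalg\unit\stackrel{(k,s)}{\rightarrowtail}C\mathop{\longrightarrow}^{p}_{\sim}\unit,\]
and call a map \emph{surjective} if it has the right lifting property with respect to $u\colon\varnothing\to\unit$. Our $k\colon\tilde\unit\to C$ is the map denoted there by $ji_1$.

\begin{thm}\label{main}
Let $\C M$ be a monoidal model category satisfying the very strong unit axiom. Its underlying monoidal category carries a monoidal model structure $\tilde{\C M}$ with cofibrant unit in which:
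\begin{enumerate}
\item the weak equivalences are those of $\C M$;
\item the trivial fibrations are the surjective trivial fibrations of $\C M$;
\item the fibrations are the fibrations of $\C M$ with the right lifting property with respect to $k$.
\end{enumerate}
Left properness, right properness and, in the symmetric case, the monoid axiom each pass from $\C M$ to $\tilde{\C M}$.
\end{thm}

The remaining assertions in Muro's two theorems can be read off from (b) and (c).

\begin{cor}\label{gen}
Suppose in addition that $\C M$ is cofibrantly generated, with generating cofibrations $I$ and generating trivial cofibrations $J$. Put $\tilde I=I\cup\{u\}$ and $\tilde J=J\cup\{k\}$. If the domains of $I$ are small relative to $\tilde I$-cell and the domains of $\tilde J$ are small relative to $\tilde J$-cell, then $\tilde{\C M}$ is cofibrantly generated by $\tilde I$ and $\tilde J$. In particular, $\tilde{\C M}$ is combinatorial if $\C M$ is.
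\end{cor}

Indeed, (b) and (c) say that the trivial fibrations and the fibrations of $\tilde{\C M}$ are the $\tilde I$-injective and the $\tilde J$-injective maps, respectively. Together with the smallness of the domains, this is the definition of cofibrant generation \cite[Definition 2.1.17]{hmc}. The object $\varnothing$ is always small, and in a locally presentable category every object is.

\begin{exm}
Let $\C M$ be the category of orthogonal spectra with the positive stable model structure and let $\tilde\unit=F_1S^1$, see \cite[Example 5]{muro}. Then $(X^{\tilde\unit})_n=\Omega X_{n+1}$. For $X$ a positive $\Omega$-spectrum and $Y=*$, the factorization displayed above is the familiar map from $X$ to the loops on its shift. The point-set verification of smallness in loc.~cit.\ is needed for Corollary \ref{gen}, but not for the existence of $\tilde{\C M}$.
\end{exm}

We begin with some notation. Write $g\lift h$ if $g$ has the left lifting property with respect to $h$. Maps $a\colon A\to B$ and $h\colon X\to Y$ induce $h^a\colon X^B\to X^A\times_{Y^A}Y^B$, and by adjunction
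\begin{equation}\label{adj}
a\odot g\lift h\quad\Longleftrightarrow\quad g\lift h^a.
\end{equation}
Note that $(\varnothing\to A)\odot g\cong A\otimes g$ and $g\odot(\varnothing\to A)\cong g\otimes A$, so $u$ is a unit for $\odot$.

The very strong unit axiom provides natural weak equivalences from $\tilde\unit\otimes-$ and $-\otimes\tilde\unit$ to the identity functor. Hence, by the 2-out-of-3 axiom,
\begin{equation}\label{detect}
\text{$\tilde\unit\otimes-$ and $-\otimes\tilde\unit$ preserve and reflect weak equivalences.}
\end{equation}
We borrow this test for weak equivalences from Muro \cite[Lemma 8]{muro}, who credits part of that lemma to David White.

From now on, unqualified model-theoretic terms refer to $\C M$. A \emph{new cofibration} is a map with the left lifting property with respect to all surjective trivial fibrations. A \emph{new trivial cofibration} is a new cofibration which is a weak equivalence. A \emph{new fibration} is a map with the right lifting property with respect to all new trivial cofibrations. Thus cofibrations and $u$ are new cofibrations, surjective trivial fibrations are new fibrations, and new fibrations are fibrations. Moreover, $k$ and $s$ are new trivial cofibrations: they are composites of a push-out of $u$ or of $\varnothing\to\tilde\unit$ with the cofibration $(k,s)$, and they satisfy $pk=q$ and $ps=\id{\unit}$.

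The first lemma contains the push-out product axiom for $\tilde{\C M}$. Part (a) is observed in \cite{muro}, after the main proof, in the language of pseudo-cofibrations.

\begin{lem}\label{product}
Let $f$ and $g$ be new cofibrations.
\begin{enumerate}
\item If $f$ or $g$ is a cofibration then so is $f\odot g$. In particular, $\tilde\unit\otimes-$ and $-\otimes\tilde\unit$ take new cofibrations to cofibrations.
\item The map $f\odot g$ is a new cofibration.
\item If $f$ or $g$ is a weak equivalence then so is $f\odot g$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) Reversing the tensor product if necessary, assume that $f$ is a cofibration. Let $h$ be a trivial fibration. Then $f\odot c\lift h$ for every cofibration $c$, and $f\odot u\cong f\lift h$. By \eqref{adj}, this says that $h^f$ is a surjective trivial fibration. Hence $g\lift h^f$, that is, $f\odot g\lift h$.

(b) By (a), $f\odot c$ is a cofibration for every cofibration $c$. The same argument therefore applies with $h$ any surjective trivial fibration.

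(c) By (a) and \eqref{detect}, $\tilde\unit\otimes f$ and $g\otimes\tilde\unit$ are cofibrations and one of them is trivial. So $\tilde\unit\otimes(f\odot g)\otimes\tilde\unit\cong(\tilde\unit\otimes f)\odot(g\otimes\tilde\unit)$ is a weak equivalence, and we conclude by \eqref{detect}.
\end{proof}

The second lemma takes the place of the small object argument. When $Y$ is the final object, the weak equivalence that it produces is $X\to X^{\tilde\unit}$, which is Lewis and Mandell's form of the unit axiom \cite[\S2]{mmmc}. The way we use $C$ to handle $q$ is the trick behind Ken Brown's lemma \cite[Lemma 1.1.12]{hmc}.

\begin{lem}\label{fibration}
Any fibration $f\colon X\to Y$ factors as a weak equivalence followed by a new fibration. If $k\lift f$, then $f$ is itself a new fibration.
\end{lem}

\begin{proof}
For an object $A$ over $\unit$, put $P(A)=X^A\times_{Y^A}Y$, the pull-back being taken along $Y\cong Y^{\unit}\to Y^A$. This is a contravariant functor from objects over $\unit$ to objects over $Y$, with $P(\unit)=X$ and $P(\varnothing)=Y$. For $a\colon A\to B$ over $\unit$, the map $P(a)$ is obtained from $f^a$ by base change along $Y\to Y^B$. Hence, by \eqref{adj},
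\begin{equation}\label{rule}
a\odot g\lift f\quad\Longrightarrow\quad g\lift P(a).
\end{equation}
The functor $P$ takes the first of the following rows to the second,
\[\xymatrix@R=12pt@C=35pt{
\varnothing\ar[r]&\tilde\unit\ar[r]^-{k}&C\ar@<.5ex>[r]^-{p}&\unit,\ar@<.5ex>[l]^-{s}\\
Y&P(\tilde\unit)\ar[l]_-{\pi}&P(C)\ar[l]_-{P(k)}\ar@<-.5ex>[r]_-{P(s)}&X.\ar@<-.5ex>[l]_-{P(p)}
}\]
By Lemma \ref{product}, the push-out product of a cofibration and a new trivial cofibration, in either order, is a trivial cofibration, so it lifts against $f$. Thus \eqref{rule} shows that $\pi$ is a new fibration and that $P(k)$ and $P(s)$ are trivial fibrations. The section $P(p)$ of $P(s)$ is then a weak equivalence, and $f=\pi\circ(P(k)P(p))$ is the required factorization.

If $k\lift f$, then \eqref{rule} with $a=k$ and $g=u$ shows that the trivial fibration $P(k)$ is surjective. So $\pi P(k)$ is a new fibration, and $f$ is a retract of it by means of $P(p)$ and $P(s)$.
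\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $\tilde{\C M}$ consist of the weak equivalences, the new cofibrations and the new fibrations. The 2-out-of-3 and retract axioms are clear.

Given a map $X\to Y$, factor its tautological extension to $X\amalg\coprod_{\C M(\unit,Y)}\unit$ as a cofibration followed by a trivial fibration,
\begin{equation}\label{first}
X\longrightarrow X\amalg\coprod_{\C M(\unit,Y)}\unit\rightarrowtail Z\stackrel{\sim}{\twoheadrightarrow}Y.
\end{equation}
The first arrow is a push-out of a coproduct of copies of $u$, so $X\to Z$ is a new cofibration. The trivial fibration $Z\to Y$ is surjective by construction. This is one factorization. For the other one, any map is a weak equivalence followed by a fibration, and hence, by Lemma \ref{fibration}, a weak equivalence $w$ followed by a new fibration. Now \eqref{first} splits $w$ into a new trivial cofibration followed by a new fibration. Both factorizations are functorial if those of $\C M$ are.

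Let $f$ be a new fibration and a weak equivalence. Write $f=ri$ as in \eqref{first}, with $r$ a surjective trivial fibration. Then $i$ is a new trivial cofibration, so $i\lift f$, and a lifting exhibits $f$ as a retract of $r$. Hence $f$ is a surjective trivial fibration. This proves (b), and both lifting axioms now hold by definition. Therefore $\tilde{\C M}$ is a model category. Part (c) follows from Lemma \ref{fibration}, since $k$ is a new trivial cofibration. The push-out product axiom holds by Lemma \ref{product}, and the unit axiom holds because $u$ is a new cofibration.

Right properness is inherited since new fibrations are fibrations. For the last two claims we apply $\tilde\unit\otimes-$, which preserves colimits and weak equivalences and takes new cofibrations to cofibrations. It sends a push-out of a weak equivalence along a new cofibration to a push-out of a weak equivalence along a cofibration. It sends a transfinite composition of push-outs of maps $g\otimes X$, with $g$ a new trivial cofibration, to a transfinite composition of push-outs of the maps $(\tilde\unit\otimes g)\otimes X$, where $\tilde\unit\otimes g$ is a trivial cofibration. Since it also reflects weak equivalences, left properness and the monoid axiom pass from $\C M$ to $\tilde{\C M}$.
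\end{proof}

We end with a comment on conventions.

\begin{rem}
Closedness is part of Hovey's definition, to which \cite{muro} refers, but it is not spelled out there. Under the hypotheses of Corollary \ref{gen}, all conclusions remain true if $\otimes$ merely preserves colimits in each variable, a property used throughout Muro's proof. Right adjoints appeared only in the two lemmas, and there one can trade them for the small object argument, as follows.

In Lemma \ref{product}, they served to extend the relation $f\odot g\lift h$ from cofibrations and $u$ to all new cofibrations $g$. The maps $g$ satisfying this relation are still closed under push-outs, transfinite compositions and retracts, and new cofibrations are retracts of relative $\tilde I$-cell complexes.

As for Lemma \ref{fibration}, any map $g$ factors as $ri$ with $i$ a relative $\tilde J$-cell complex and $r$ a $\tilde J$-injective map. Here $i$ is a weak equivalence, because $\tilde\unit\otimes i$ is a trivial cofibration. It remains to see that $\tilde J$-injective maps are new fibrations. If $g$ is a new trivial cofibration, then $r$ is a trivial fibration with $k\lift r$. So $r$ lifts against $\varnothing\to\tilde\unit\to C$, and hence against its retract $u$. Therefore $g\lift r$, so $g$ is a retract of $i$ and lifts against all $\tilde J$-injective maps.
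\end{rem}

\end{document}
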